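\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs,cite}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bg}{\bm{g}}
\newcommand{\by}{\bm{y}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\be}{\bm{\eta}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\cA}{\mathcal{A}}
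\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sY}{\mathscr{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Parisi Formula\\ for the Elastic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Arous and Kivimae showed that the quenched free energy of the discrete elastic manifold converges, as the ambient dimension grows, to the value of a sup-inf variational problem. We give a short and self-contained proof of their theorem. It stays in Euclidean space, and uses no spherical model, Ruelle cascade, positivity principle or ultrametricity theorem.

The upper bound is one Guerra interpolation. For the lower bound we adapt an idea from OpenAI's recent work on diluted spin glasses, and add a weak random field which is revealed in many steps. Gaussian integration by parts and the orthogonality of martingale increments then show that the distance between two replicas is nearly determined by the step at which they separate. One cavity coordinate identifies the free energy as a single infimum, and convex duality turns this into the sup-inf formula.
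\end{abstract}

\tableofcontents

\section{Introduction}

An elastic manifold in a random medium pays energy for stretching, and gains energy by passing through the favorable regions of a random potential. The model goes back to Fisher \cite{Fisher}. M\'ezard and Parisi \cite{MP} used replica symmetry breaking to predict its free energy when the dimension $N$ of the ambient space is large. For the discrete model, a rigorous formula was obtained by Ben Arous and Kivimae \cite[Theorem 1.3]{BK1}. It is the starting point for their work on the Larkin mass and on wandering exponents \cite{BK2,BK3}.

Their proof slices the configuration space into products of spheres and computes the free energy of each slice. This calls for much of the modern theory of spin glasses: the positivity principle, Ruelle cascades, the multi-species Ghirlanda-Guerra identities, ultrametricity, synchronization and the spherical cavity method. A delicate study of minimizers is then needed to bring the answer into its final form.

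Here we prove the same theorem directly, under the same assumptions. Apart from calculus, the only tools that we take for granted are Gaussian integration by parts, Gaussian concentration, Fekete's lemma and basic facts about convex functions on $\R^n$.

\subsection{Results on the Limiting Free Energy}

Let $\Om$ be the discrete torus with side $L\ge1$ and dimension $d\ge0$. Write $n=|\Om|$, and let $\Delta\le0$ be the graph Laplacian of $\Om$. For $u,v\in\R^N$, let $(u,v)$ be the usual inner product, $(u,v)_N=(u,v)/N$ and $\|u\|_N^2=(u,u)_N$. Let $(V_{N,x})_{x\in\Om}$ be independent continuous centered Gaussian fields on $\R^N$ with
\[
\E[V_{N,x}(u)V_{N,x}(v)]=NB(\|u-v\|_N^2),\qquad B(z)=c_0+\int_0^\infty e^{-\lambda^2z}\,\nu(d\lambda).
\]
As in \cite{BK1}, $c_0\ge0$ and $\nu$ is a non-negative measure with $\int e^{\eps\lambda^2}\nu(d\lambda)<\infty$ for some $\eps>0$. Given $\mu,t,\beta>0$ and $h\in\R$, the energy of a configuration $\bu\in(\R^N)^\Om$ is
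\[
\mathcal H_N(\bu)=\frac12\sum_{x,y\in\Om}(\mu I-t\Delta)_{xy}(\bu(x),\bu(y))+\sum_{x\in\Om}V_{N,x}(\bu(x))+\sqrt N h\sum_{x\in\Om}\bu_1(x),
\]
and the free energy is
\[
f_{N,\beta}=\frac1{nN}\log\int_{(\R^N)^\Om}e^{-\beta\mathcal H_N(\bu)}\,d\bu .
\]

\subsubsection{The Formula of Ben Arous and Kivimae}

For a symmetric matrix $M\in\R^{\Om\times\Om}$ and $\bb\in\R^\Om$, we write $M+\bb$ for the matrix obtained by adding $\bb$ to the diagonal of $M$. We write $\diag M\in\R^\Om$ for that diagonal, and $M>0$ when $M$ is positive definite. The next definition is justified by Lemma \ref{lem:K}.

\begin{defin}
For $\bd\in(0,\infty)^\Om$, let $\bm K(\bd)\in\R^\Om$ be the unique vector such that $\bm K(\bd)-t\Delta>0$ and $\diag(\bm K(\bd)-t\Delta)^{-1}=\bd$. Set
\[
\Lambda(\bd)=\frac1n\Big(\sum_{x\in\Om}K_x(\bd)\bd(x)-\log\det(\bm K(\bd)-t\Delta)\Big).
\]
\end{defin}

\begin{defin}
For $\bq\in(0,\infty)^\Om$, let $q_t=n^{-1}\sum_x\bq(x)$. A pair $(\zeta,\bPhi)$ belongs to $\sY(\bq)$ if $\zeta$ is a probability measure on $[0,q_t]$, the map $\bPhi:[0,q_t]\to\prod_x[0,\bq(x)]$ has non-decreasing coordinates with
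\begin{equation}\label{eq:normalization}
\frac1n\sum_{x\in\Om}\frac{\Phi_x(s)}{\bq(x)}=\frac s{q_t}\qquad\text{for }0\le s\le q_t,
\end{equation}
and some $q_*\in(0,q_t)$ satisfies $\zeta([0,q_*])=1$ and $\Phi_x(q_*)<\bq(x)$ for all $x$.
\end{defin}

By \eqref{eq:normalization}, $\bPhi$ is Lipschitz and runs from $0$ to $\bq$. Put $\delta_x(s)=\int_s^{q_t}\zeta([0,a])\Phi_x'(a)\,da$, and
\begin{align*}
\cP_{\beta,\bq}(\zeta,\bPhi)=\frac12\bigg(&\log\frac{2\pi}\beta+\frac{\beta h^2}\mu+\Lambda(\beta\bd(q_*))
+\frac1n\sum_{x\in\Om}\Big(-\beta\mu\bq(x)+\int_0^{q_*}\beta K_x(\beta\bd(s))\Phi_x'(s)\,ds\\
&-2\beta^2\int_0^{q_t}\zeta([0,s])B'\big(2(\bq(x)-\Phi_x(s))\big)\Phi_x'(s)\,ds\Big)\bigg).
\end{align*}
Since $n\nabla\Lambda=\bm K$, this does not depend on the choice of $q_*$. Our goal is the following result.

\begin{theorem}[{\cite[Theorem 1.3]{BK1}}]\label{thm:main}
Almost surely,
\[
\lim_{N\to\infty}f_{N,\beta}=\lim_{N\to\infty}\E f_{N,\beta}=\sup_{\bq\in(0,\infty)^\Om}\ \inf_{(\zeta,\bPhi)\in\sY(\bq)}\cP_{\beta,\bq}(\zeta,\bPhi).
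\]
\end{theorem}

\begin{remark}
We have corrected three misprints in the definitions as they appear in the October 2024 text of \cite{BK1}. The mass term is printed there as $-\mu\bq(x)$. The factor $\beta$ is forced by the case $B=0$, and is present in \cite{BK2}. The support condition is printed as $\zeta([0,q_*))=0$, while the one above is the one used in the rest of that paper. Finally, the entries of $\bm K$ need not be positive, in agreement with \cite[Appendix C]{BK1}.
\end{remark}

\subsubsection{A Formula with a Single Infimum}

We will deduce Theorem \ref{thm:main} from a formula in which the radii $\bq$ do not appear. For any matrix $A>0$ in $\R^{\Om\times\Om}$, let
\[
Q_A(\bu)=\frac12\sum_{x,y}A_{xy}(\bu(x),\bu(y)),\quad U_N(\bu)=-\beta\sum_xV_{N,x}(\bu(x)),\quad Z_N(A)=\int e^{U_N-Q_A}\,d\bu .
\]
Put $\kappa=\beta^2B(0)$. The field $U_N$ has variance $nN\kappa$, and
\begin{equation}\label{eq:increments}
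\E(U_N(\bu)-U_N(\bu'))^2=2N\sum_x\gamma\big(\tfrac12\|\bu(x)-\bu'(x)\|_N^2\big),\qquad\gamma(\rho):=\beta^2(B(0)-B(2\rho)).
\end{equation}
The function $\gamma:[0,\infty)\to[0,\kappa]$ is non-decreasing and concave. Its conjugate satisfies, for $a,\rho\ge0$,
\begin{equation}\label{eq:conjugate}
\gamma^*(a):=\sup_{z\ge0}\,(\gamma(z)-az)\in[0,\kappa],\qquad\gamma^*(\gamma'(\rho))=\gamma(\rho)-\rho\gamma'(\rho).
\end{equation}
The representation of $B$ shows that $\gamma''(\rho)$ and $\rho\gamma''(\rho)$ are bounded. Hence $\gamma'$ and $\gamma^*\circ\gamma'$ are bounded and Lipschitz on $[0,\infty)$.

Given $r\ge2$, put $m_k=k/r$. A \emph{path of length $r$} is a sequence $\be$ of vectors $0=\be_0\le\be_1\le\dots\le\be_{r-1}$ in $\R^\Om$, ordered coordinatewise. For such a path, let
\[
\bs_k=\sum_{j=1}^km_j(\be_j-\be_{j-1}),\qquad A_k=A+\bs_k,
\]
and define
\begin{align*}
\psi_A(\be)&=\frac12\Big(n\log2\pi-\log\det A_{r-1}+\sum_{k=1}^{r-1}\frac1{m_k}\log\frac{\det A_k}{\det A_{k-1}}\Big),\\
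\cA_A(\be)&=\psi_A(\be)+\frac1{2r}\sum_{k=0}^{r-1}\sum_x\gamma^*(\be_k(x)).
\end{align*}
Let $\cF(A)$ be the infimum of $\cA_A$ over all paths of all lengths. Since $m_k\le1$, we have $\psi_A(\be)\ge\psi_A(0)$, and so
\begin{equation}\label{eq:crude}
\psi_A(0)\le\cF(A)\le\psi_A(0)+\frac{n\kappa}2,\qquad\psi_A(0)=\frac12\big(n\log2\pi-\log\det A\big).
\end{equation}

\begin{theorem}[A Euclidean Parisi Formula]\label{thm:parisi}
For every $A>0$,
\[
\lim_{N\to\infty}N^{-1}\E\log Z_N(A)=\cF(A).
\]
\end{theorem}

\subsection{Outline of the Proof}

In Section \ref{sec:duality} we derive Theorem \ref{thm:main} from Theorem \ref{thm:parisi}. One algebraic identity shows that the inner infimum in Theorem \ref{thm:main} is a Legendre transform of the convex function $\bb\mapsto\cF(A+\bb)$. The supremum over $\bq$ undoes this transform. This replaces both Laplace's method and the analysis of minimizers in \cite{BK1}.

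Section \ref{sec:hierarchy} sets up a free energy in which the disorder is averaged in $r$ successive levels. Section \ref{sec:sync} contains the main estimate. We add a weak Gaussian linear field at each level, and consider the overlap $a_k$ of a configuration with its conditional mean at level $k$. Integration by parts shows that $a_k$ and $a_{k+1}$ are asymptotically uncorrelated. On the other hand, the conditional means form a martingale, so $a_k$ and $a_{k+1}$ are close for most $k$. Two variables which are both close and uncorrelated are nearly constant. The same integration by parts transfers this to the distance between two replicas which separate at level $k$.

Theorem \ref{thm:parisi} is proved in Section \ref{sec:proof}. Both bounds are interpolations, written in terms of distances rather than overlaps. As $\gamma$ is concave on its whole domain, we need neither a constraint on the radii nor a positivity principle. Appendix \ref{app:gaussian} records the integrability needed for our computations, and Appendix \ref{app:K} constructs $\bm K$.

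\subsection{Related Works}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{BK1}. It builds on the spherical Parisi formula of Talagrand \cite{TalSph} and W.-K. Chen \cite{WKChen}, and on Panchenko's ultrametricity and synchronization theorems \cite{PanU,PanMS}. Klimovsky \cite{Klim} had treated the one-site model, also by restricting to spheres. The spherical formula \cite[Theorem 1.6]{BK1} is an intermediate step on that route, and is neither used nor reproved here. For recent progress on spherical models, see \cite{CMSph,ChenSph}.

The closest work in method is OpenAI's proof of the M\'ezard-Parisi formula for diluted spin glasses \cite{OAI}, and the strategy of our lower bound comes from there. That paper uses an auxiliary hierarchy with exponents $k/r$, shifts branching depths by one level, and controls the cost of the shift on average by a martingale bound. This gives enough concentration for the cavity method, without ultrametricity, when $N\to\infty$ before $r\to\infty$. It treats all multi-overlaps of Ising spins, through Poisson perturbations and expansions over trees. Proposition \ref{prop:sync} is a Gaussian form of this mechanism for unbounded spins, in which a linear field and one integration by parts formula suffice. We do not use any result of \cite{OAI}.

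Free energies enriched by a hierarchical linear field are central to the work of Mourrat \cite{Mou}, Mourrat and Panchenko \cite{MouPan}, and H.-B. Chen and Mourrat \cite{CM}. In particular, \cite{Mou} derives from ultrametricity a conditional concentration of overlaps similar to Proposition \ref{prop:sync}; see also \cite{EK}. Combining concentration with integration by parts is the idea of Ghirlanda and Guerra \cite{GG}, and concentration is obtained from differentiability in \cite{PanGG,AC}. The recursion and interpolation of Section \ref{sec:hierarchy} are those of Guerra \cite{Guerra} and Talagrand \cite{Tal}. The superadditivity argument is due to Guerra and Toninelli \cite{GT}, and the cavity scheme to Aizenman, Sims and Starr \cite{ASS}.

The function $\psi_A$ is a discrete form of the replica determinant in \cite{MP}. Convexity is used to avoid constraints on order parameters in \cite{ChenSO,CI}. For multi-species spherical models, H.-B. Chen, Issa and Mourrat \cite{CIM} recently explained the equality of the Parisi and Crisanti-Sommers formulas by convex duality. Section \ref{sec:duality} is a finite-dimensional argument in the same spirit, for sites coupled through $A$.

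\subsection{Notation}

Sums over $x$ range over $\Om$, and $\bb\cdot\bq=\sum_x\bb(x)\bq(x)$. Functions of a real variable act on vectors coordinatewise, and $|\cdot|$ is the Euclidean norm. From now on a Hamiltonian $H$ has Gibbs weight $e^{H}$. The letter $C$ denotes constants which depend only on $A$, $\beta$ and $B$. In particular, they never depend on $N$ or $r$.

\section{From the Single Infimum to the Sup-Inf Formula}\label{sec:duality}

In this section we assume Theorem \ref{thm:parisi} and prove Theorem \ref{thm:main}. We take $A=\beta(\mu I-t\Delta)$, and begin by absorbing the parameters of the model into $A$ and $\gamma$. For $\bd\in(0,\infty)^\Om$, let
\begin{equation}\label{eq:L}
\cL(\bd)=\min_{\bb:\,A+\bb>0}\big(\bb\cdot\bd-\log\det(A+\bb)\big).
\end{equation}
By Lemma \ref{lem:K}, $\cL$ is smooth, and the minimizer is $\nabla\cL(\bd)$, the unique solution of $\diag(A+\bb)^{-1}=\bd$. It follows that
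\[
\nabla\cL(\bd)=\beta(\bm K(\beta\bd)-\mu),\qquad\cL(\bd)=n\Lambda(\beta\bd)-\beta\mu\sum_x\bd(x)-n\log\beta .
\]
We insert this into $\cP_{\beta,\bq}$, use $\bd(q_*)=\bq-\bPhi(q_*)$, and apply Fubini's theorem to the last integral. The result is
\begin{equation}\label{eq:PC}
\cP_{\beta,\bq}=\frac{\beta h^2}{2\mu}+\frac1n\,\cC_{\bq},
\end{equation}
where
\[
2\cC_{\bq}(\zeta,\bPhi)=n\log2\pi+\cL(\bd(q_*))+\int_0^{q_*}\nabla\cL(\bd(s))\cdot\bPhi'(s)\,ds+\sum_x\int\gamma(\bq(x)-\Phi_x(s))\,\zeta(ds).
\]

Next we discretize. We call $(\zeta,\bPhi)\in\sY(\bq)$ an \emph{$r$-step pair} if $\zeta$ is the average of $r$ point masses, located at $0=s_0\le\dots\le s_{r-1}$. Its \emph{profile} $\br_k=\bq-\bPhi(s_k)$ satisfies
\begin{equation}\label{eq:profile}
\bq=\br_0\ge\br_1\ge\dots\ge\br_{r-1}\in(0,\infty)^\Om .
\end{equation}
As $\zeta([0,s])=m_k$ on $[s_{k-1},s_k)$, the vectors $\bd_k=\bd(s_k)$ are determined by
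\begin{equation}\label{eq:delta}
\bd_{r-1}=\br_{r-1},\qquad\bd_{k-1}-\bd_k=m_k(\br_{k-1}-\br_k).
\end{equation}
For a sequence of numbers or vectors $z_0,\dots,z_{r-1}$, we will use the linear expression
\begin{equation}\label{eq:S}
S[z_k]=z_{r-1}+\sum_{k=1}^{r-1}\frac{z_{k-1}-z_k}{m_k}=rz_0-\sum_{k=1}^{r-1}\frac r{k(k+1)}z_k .
\end{equation}
For example, $S[\bd_k]=\br_0$ and $2\psi_A(\be)=n\log2\pi-S[\log\det A_k]$.

\begin{lem}\label{lem:discrete}
Every sequence satisfying \eqref{eq:profile} is the profile of an $r$-step pair, and for each such pair
\begin{equation}\label{eq:Cdiscrete}
2\cC_{\bq}(\zeta,\bPhi)=n\log2\pi+S[\cL(\bd_k)]+\frac1r\sum_{k=0}^{r-1}\sum_x\gamma(\br_k(x)).
\end{equation}
Moreover, every value of $\cC_{\bq}$ on $\sY(\bq)$ is a limit, as $r\to\infty$, of values at $r$-step pairs.
\end{lem}

\begin{proof}
Given \eqref{eq:profile}, put $s_k=\frac{q_t}n\sum_x(1-\br_k(x)/\bq(x))$. Note that $s_{k-1}=s_k$ only if $\br_{k-1}=\br_k$. We may therefore let $\bPhi$ interpolate linearly between the points $(s_k,\bq-\br_k)$ and $(q_t,\bq)$. With any $q_*\in(s_{r-1},q_t)$, this gives the required pair.

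For any $r$-step pair we have $\bd'=-m_k\bPhi'$ a.e.\ on $[s_{k-1},s_k]$. This interval thus contributes $(\cL(\bd_{k-1})-\cL(\bd_k))/m_k$ to the first integral in $2\cC_{\bq}$. Likewise $[s_{r-1},q_*]$ contributes $\cL(\bd_{r-1})-\cL(\bd(q_*))$. This proves \eqref{eq:Cdiscrete}.

Finally, given $(\zeta,\bPhi)\in\sY(\bq)$, define $\zeta_r$ by $\zeta_r([0,s])=\min\{1,(\lfloor r\zeta([0,s])\rfloor+1)/r\}$. Then $(\zeta_r,\bPhi)$ is an $r$-step pair with the same $q_*$. The distribution functions converge uniformly, and hence so do the functions $\bd$. On $[0,q_*]$ these stay in the compact set $\prod_x[\bq(x)-\Phi_x(q_*),\bq(x)]$, where $\nabla\cL$ is continuous. Thus $\cC_{\bq}(\zeta_r,\bPhi)\to\cC_{\bq}(\zeta,\bPhi)$.
\end{proof}

We can now identify the inner infimum as a Legendre transform.

\begin{prop}\label{prop:duality}
For every $\bq\in(0,\infty)^\Om$,
\[
\inf_{\sY(\bq)}\cC_{\bq}=\inf_{\bb:\,A+\bb>0}\Big(\cF(A+\bb)+\frac12\bb\cdot\bq\Big).
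\]
\end{prop}

\begin{proof}
Consider an $r$-step pair, a path $\be$ of length $r$, and $\bb$ with $A+\bb>0$. By \eqref{eq:L} and \eqref{eq:conjugate}, the quantities
\begin{align*}
G_k&=(\bb+\bs_k)\cdot\bd_k-\log\det(A+\bb+\bs_k)-\cL(\bd_k),\\
G_k'&=\sum_x\big(\gamma^*(\be_k(x))+\be_k(x)\br_k(x)-\gamma(\br_k(x))\big)
\end{align*}
are non-negative. By \eqref{eq:delta}, the coefficient of $\be_j-\be_{j-1}$ in $S[\bs_k\cdot\bd_k]$ is
\[
m_jS[\bm1_{k\ge j}\,\bd_k]=m_j\br_j-\bd_j=-\frac1r\sum_{k=j}^{r-1}\br_k .
\]
Hence $S[\bs_k\cdot\bd_k]=-\frac1r\sum_k\be_k\cdot\br_k$. Together with $S[\bd_k]=\bq$ and \eqref{eq:Cdiscrete}, this gives
\begin{equation}\label{eq:identity}
2\cA_{A+\bb}(\be)+\bb\cdot\bq-2\cC_{\bq}(\zeta,\bPhi)=S[G_k]+\frac1r\sum_{k=0}^{r-1}G_k' .
\end{equation}

Suppose first that the pair is given. Choose $\bb=\nabla\cL(\bd_0)$, and $\be_k=\gamma'(\br_k)$ for $k\ge1$. This is a path, as $\gamma'$ is non-negative and non-increasing. We have $G_0=0$, so $S[G_k]\le0$ by the second expression in \eqref{eq:S}. Also $G_k'=0$ for $k\ge1$, and $G_0'\le n\kappa$. Thus $\cF(A+\bb)+\frac12\bb\cdot\bq\le\cC_{\bq}(\zeta,\bPhi)+n\kappa/(2r)$. The last part of Lemma \ref{lem:discrete} now gives the inequality $\ge$.

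Suppose next that $\be$ is given. Since $\cA_{A+\bb}(\be)\ge\psi_{A+\bb}(0)$, Lemma \ref{lem:K} shows that $\bb\mapsto2\cA_{A+\bb}(\be)+\bb\cdot\bq$ has a minimizer $\bb$ in the open set $\{A+\bb>0\}$. The vectors $\bd_k=\diag(A+\bb+\bs_k)^{-1}$ are positive and non-increasing in $k$, and the vanishing of the gradient reads $S[\bd_k]=\bq$. So \eqref{eq:delta} defines a sequence $\br$ which satisfies \eqref{eq:profile}. For a pair with this profile every $G_k$ vanishes, and \eqref{eq:identity} gives
\[
\inf_{\sY(\bq)}\cC_{\bq}\le\min_{\bb}\Big(\cA_{A+\bb}(\be)+\frac12\bb\cdot\bq\Big).
\]
Taking the infimum over $\be$ gives the inequality $\le$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:parisi}, H\"older's inequality and \eqref{eq:crude}, the function $\bb\mapsto\cF(A+\bb)$ is convex and finite on $\{A+\bb>0\}$. Let $-\bq^0/2$ be a subgradient at $0$, so that on this set
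\begin{equation}\label{eq:subgradient}
\cF(A+\bb)+\frac12\bb\cdot\bq^0\ge\cF(A).
\end{equation}
If one coordinate of $\bb$ tends to $+\infty$ and the others are zero, then $\cF(A+\bb)\to-\infty$ by \eqref{eq:crude}. Hence $\bq^0\in(0,\infty)^\Om$. Taking $\bb=0$ in Proposition \ref{prop:duality} gives $\inf\cC_{\bq}\le\cF(A)$ for all $\bq$, and \eqref{eq:subgradient} gives equality at $\bq^0$. By \eqref{eq:PC}, the sup-inf in the theorem therefore equals $\beta h^2/(2\mu)+\cF(A)/n$.

Now let $\bu^h$ be the constant configuration $\sqrt Nh\mu^{-1}e_1$. As $\Delta$ annihilates constants,
\[
-\beta\mathcal H_N(\bu)=U_N(\bu)-Q_A(\bu+\bu^h)+nN\frac{\beta h^2}{2\mu}.
\]
The law of $U_N$ is translation invariant, so $\E f_{N,\beta}=\beta h^2/(2\mu)+(nN)^{-1}\E\log Z_N(A)$. Theorem \ref{thm:parisi} gives the convergence of the means. By \eqref{eq:concentration}, the probability that $|f_{N,\beta}-\E f_{N,\beta}|>\eps$ is exponentially small in $N$. The Borel-Cantelli lemma gives the almost sure convergence.
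\end{proof}

\section{A Hierarchical Free Energy}\label{sec:hierarchy}

The rest of the paper is devoted to Theorem \ref{thm:parisi}, and $A>0$ is now arbitrary. In this section we introduce the free energy along which we will interpolate, and prove three basic facts about it.

Fix $r\ge2$, and suppose that the disorder is divided into independent families $\omega_0,\dots,\omega_{r-1}$, called \emph{levels}. The fields $U_N$ always belong to level $0$. For a random Hamiltonian $H(\bu)$, define
\begin{equation}\label{eq:recursion}
X_r=H,\qquad X_{r-1}=\log\int e^{H}d\bu,\qquad X_{k-1}=\frac1{m_k}\log\E_{\omega_k}e^{m_kX_k}\quad(1\le k<r),
\end{equation}
and $F(H)=\E X_0$. If $H$ involves only level $0$, then $F(H)=\E\log\int e^Hd\bu$. Also, $F$ is additive over independent Hamiltonians which act on disjoint sets of coordinates.

We regard $\bu$ as level $r$. Then $e^{m_k(X_k-X_{k-1})}$ is a probability density for level $k$ given the previous levels. The product of these densities is
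\begin{equation}\label{eq:W}
W=\exp\Big(H-\frac1r\sum_{k=0}^{r-1}X_k\Big).
\end{equation}
We call $\la\,\cdot\,\ra=\E\int(\,\cdot\,)W\,d\bu$ the \emph{tilted law} of $H$. Note that it averages over the disorder as well, and leaves the law of $\omega_0$ unchanged. We write $\la\,\cdot\,\ra_k$ for its conditional expectation given levels $0,\dots,k$. For $k<r$, we let $\bu^k$ be a copy of $\bu$ which is conditionally independent of $\bu$ given these levels. Thus $\bu$ and $\bu^k$ are two replicas which separate at level $k$.

\begin{lem}\label{lem:comparison}
Suppose that $F(H)$ is finite and that $\la|Y|\ra<\infty$ under the tilted law of $H$. Let $\widehat X_k=X_k(H+Y)-X_k(H)$. Then for $0<m\le1/r$,
\begin{equation}\label{eq:sandwich}
\la Y\ra_k\le\frac1m\log\la e^{mY}\ra_k\le\widehat X_k\le\log\la e^Y\ra_k .
\end{equation}
In particular,
\begin{equation}\label{eq:jensen}
\la Y\ra\le F(H+Y)-F(H)\le\log\la e^Y\ra .
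\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:recursion}, $\widehat X_r=Y$ and $\widehat X_{k-1}=m_k^{-1}\log\la e^{m_k\widehat X_k}\ra_{k-1}$. By Jensen's inequality, the last expression decreases if $m_k$ is replaced by $m$, and increases if it is replaced by $1$. Backward induction gives the last two inequalities in \eqref{eq:sandwich}. The remaining claims follow from Jensen's inequality again.
\end{proof}

The first inequality in \eqref{eq:jensen} shows that $F$ is convex. Next we explain the function $\psi_A$. Let $\bg_k\in(\R^N)^\Om$ be a standard Gaussian vector belonging to level $k$. For a path $\be$ of length $r$, put
\[
\ell_{\be}(\bu)=\sum_x\Big(\sum_{k=1}^{r-1}\sqrt{\be_k(x)-\be_{k-1}(x)}\,(\bg_k(x),\bu(x))-\frac12\bs_{r-1}(x)|\bu(x)|^2\Big).
\]

\begin{lem}\label{lem:gaussian}
We have $F(\ell_{\be}-Q_A)=N\psi_A(\be)$. Under the tilted law of $\ell_{\be}-Q_A$, the vector $(\bg_1,\dots,\bg_{r-1},\bu)$ is centered Gaussian.
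\end{lem}

\begin{proof}
By additivity we may take $N=1$. Let $\by_k(x)=\sum_{j=1}^k\sqrt{\be_j(x)-\be_{j-1}(x)}\,\bg_j(x)$. The Hamiltonian is $\by_{r-1}\cdot\bu-Q_{A_{r-1}}(\bu)$, so
\[
X_{r-1}=\frac12\big(n\log2\pi-\log\det A_{r-1}+\by_{r-1}\cdot A_{r-1}^{-1}\by_{r-1}\big).
\]
Since $A_k-m_k(\be_k-\be_{k-1})=A_{k-1}$, we have
\begin{align*}
\E_{\bg_k}e^{\frac{m_k}2\by_k\cdot A_k^{-1}\by_k}&=\sqrt{\det(A_k/2\pi)}\int_{\R^\Om}\E_{\bg_k}e^{\sqrt{m_k}\,\by_k\cdot\bm z-Q_{A_k}(\bm z)}\,d\bm z\\
&=\sqrt{\frac{\det A_k}{\det A_{k-1}}}\;e^{\frac{m_k}2\by_{k-1}\cdot A_{k-1}^{-1}\by_{k-1}}.
\end{align*}
Iterating down to $\by_0=0$ gives the first claim. It also shows that $\log W$ is a constant plus a quadratic form, which gives the second.
\end{proof}

Every Hamiltonian below has the form $H^0+U$. Here $H^0$ is a sum of Hamiltonians as in Lemma \ref{lem:gaussian}, one for each block in a partition of the coordinates, and $U$ is an independent continuous Gaussian field with bounded mean and variance. We call such Hamiltonians \emph{regular}. Appendix \ref{app:gaussian} checks that for these we may integrate by parts, and that the derivatives of $X_k$ and $F$ in the directions $Y$ which we use are $\la Y\ra_k$ and $\la Y\ra$.

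\begin{lem}\label{lem:interpolation}
Let $U$ be a centered Gaussian field with covariance $\Gamma$, which is linear or has bounded variance, belongs to level $j$, and is independent of $H$. Suppose that $H_s=H+\sqrt s\,U-\frac12sm_j\Gamma(\bu,\bu)$ is regular for $0\le s\le 1$. Then for $0<s<1$,
\[
\frac d{ds}F(H_s)=\frac1{4r}\sum_{k=j}^{r-1}\la\mathsf d_U(\bu,\bu^k)\ra,\qquad\mathsf d_U(\bu,\bu'):=\E(U(\bu)-U(\bu'))^2 .
\]
\end{lem}

\begin{proof}
The derivative is $\frac1{2\sqrt s}\la U(\bu)\ra-\frac{m_j}2\la\Gamma(\bu,\bu)\ra$. In \eqref{eq:W}, only $H_s$ and the $X_k$ with $k\ge j$ depend on the realization of $U$. Gaussian integration by parts at fixed $\bu$ therefore gives
\[
\la U(\bu)\ra=\sqrt s\,\Big\la\Gamma(\bu,\bu)-\frac1r\sum_{k=j}^{r-1}\Gamma(\bu,\bu^k)\Big\ra .
\]
As $1-m_j=(r-j)/r$, the derivative equals $\frac1{2r}\sum_{k\ge j}\la\Gamma(\bu,\bu)-\Gamma(\bu,\bu^k)\ra$. This is the claim, because $\bu^k$ has the same law as $\bu$.
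\end{proof}

When several independent terms vary at once, their contributions add. We will use two cases. First, replacing a field $U$ of level $0$ by a field $U'$ with $\mathsf d_{U'}\ge\mathsf d_U$ does not decrease $F$, as we see by interpolating along $\sqrt s\,U'+\sqrt{1-s}\,U$. Second, summing over the levels, a term $\ell_{s\be}(\bu)$ contributes
\begin{equation}\label{eq:ell}
\frac1{4r}\sum_{k=0}^{r-1}\sum_x\be_k(x)\la|\bu(x)-\bu^k(x)|^2\ra
\end{equation}
to the derivative in $s$. The same holds with $\bu$ replaced by a bounded continuous function of the configuration.

\section{A Linear Perturbation and Synchronization}\label{sec:sync}

We now show that a weak linear field makes the distance between $\bu$ and $\bu^k$ nearly deterministic for most $k$. Fix $r$. For $\theta\in\R^{\{1,\dots,r\}\times\Om}$, let
\[
P_\theta(\bu)=\sum_x\Big(\sum_{k=1}^{r-1}\theta_k(x)(\bg_k(x),\bu(x))+\theta_r(x)|\bu(x)|^2\Big),\qquad F_N(\theta)=F(U_N-Q_A+P_\theta).
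\]
We restrict $\theta$ to an open ball $\Theta$ around $0$ on which $A'=A-2\theta_r-\sum_{k<r}m_k\theta_k^2>0$. Up to the signs of the $\bg_k(x)$, the Hamiltonian $P_\theta-Q_A$ then has the form $\ell_{\be}-Q_{A'}$, so it is regular.

\subsection{The Choice of the Perturbation}

\begin{lem}\label{lem:limit}
The limit $\phi(\theta)=\lim_NF_N(\theta)/N$ exists, and is finite and convex on $\Theta$. Moreover, there is $C$, independent of $r$, such that every neighborhood of $0$ contains a point $\theta$ with positive entries at which $\phi$ is differentiable and $|\partial\phi/\partial\theta_r(x)|\le C$ for all $x$.
\end{lem}

We call such a point $\theta$ \emph{good}. Note that $\phi(0)=\lim_NN^{-1}\E\log Z_N(A)$ for every $r$.

\begin{proof}
Write a configuration in $(\R^{N+M})^\Om$ as $(\bu,\bv)$. By \eqref{eq:increments} and the concavity of $\gamma$, the increments of $U_{N+M}(\bu,\bv)$ have at least the variance of those of the independent sum $U_N(\bu)+U_M(\bv)$. Lemma \ref{lem:interpolation} gives $F_{N+M}\ge F_N+F_M$. By \eqref{eq:jensen} and Lemma \ref{lem:gaussian}, $F_N(\theta)\le F(P_\theta-Q_A)+nN\kappa/2=O(N)$. Fekete's lemma gives a finite limit, which is convex because each $F_N$ is.

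Thus $\phi$ is locally Lipschitz and differentiable almost everywhere. As $\theta\to0$, every limit point of $\nabla\phi(\theta)$ is a subgradient of $\phi$ at $0$. Its $\theta_r$-component is then a subgradient at $0$ of
\[
\theta_r\mapsto\phi(0,\dots,0,\theta_r)=\lim_{N\to\infty}N^{-1}\E\log Z_N(A-2\theta_r).
\]
This convex function does not depend on $r$, and its subgradients at $0$ form a bounded set.
\end{proof}

\subsection{Concentration of the Distances}

The cavity argument needs concentration for slightly modified systems, which may have additional coordinates besides $\bu\in(\R^N)^\Om$. We say that a sequence of Hamiltonians $H_N$, independent of the vectors $\bg_k$ in $P_\theta$, is \emph{equivalent to the model} if the following two conditions hold.
\begin{itemize}
\item Level $0$ enters $H_N$ only as an additive Gaussian field of variance $O(N)$.
\item For every $\theta'\in\Theta$, $H_N+P_{\theta'}(\bu)$ is regular and $N^{-1}F(H_N+P_{\theta'})\to\phi(\theta')$.
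\end{itemize}
The sequence $U_N-Q_A$ is one example. We write $D_k(x)=\frac12\|\bu(x)-\bu^k(x)\|_N^2$.

\begin{prop}\label{prop:sync}
Let $\theta$ be good. There are vectors $\br_1\ge\dots\ge\br_{r-1}\ge0$ such that, for every sequence $H_N$ equivalent to the model and every $x\in\Om$, the tilted laws of $H_N+P_\theta$ satisfy
\[
\limsup_{N\to\infty}\sum_{k=1}^{r-1}\big\la(D_k(x)-\br_k(x))^2\big\ra\le C .
\]
\end{prop}

The point is that the sum has $r-1$ terms, while $C$ does not depend on $r$.

\begin{proof}
Fix $x$, and write $u,u^k,g_k,\theta_k$ for the values at $x$. Variances refer to the tilted law, and $o(1)$ refers to $N\to\infty$ with $r$ and $\theta$ fixed. For $1\le k\le r$, let
\[
M_k=\la u\ra_k,\qquad a_k=(u,M_k)_N .
\]
Thus $(M_k)$ is a martingale with $M_r=u$, and $a_r=\|u\|_N^2$.

\medskip\noindent\emph{Step 1: The terms of the perturbation concentrate.}
Let $Y$ be one of the variables $(g_k,u)_N$ or $a_r$. Let $\mathsf e$ be the coordinate vector for which $P_{\theta+\eps\mathsf e}=P_\theta+\eps NY$, and let $y=\partial_{\mathsf e}\phi(\theta)$. For small $\eps>0$ and large $N$, we apply \eqref{eq:sandwich} to $\pm\eps NY$, with $m=1/(\eps N)$. Adding a bounded function $f$ to the field of level $0$ changes $\widehat X_0$ by at most $2\|f\|_\infty$. So Gaussian concentration, in the form \eqref{eq:concentration}, gives
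\[
\log\la e^{\pm Y}\ra\le\log\E e^{m\widehat X_0}\le m\,\E\widehat X_0+O(m^2N)=\frac{\phi(\theta\pm\eps\mathsf e)-\phi(\theta)}\eps+o(1).
\]
Letting $N\to\infty$ and then $\eps\to0$, we obtain $\la\cosh(Y-y)\ra\to1$. Hence $Y\to y$ in $L^p$ for every $p<\infty$. In particular, all the $a_k$ are bounded in every $L^p$, uniformly in $N$.

Put $Y_j=(g_j,u)_N/\theta_j$ for $j<r$, and $Y_r=a_r$. Put $\alpha_j=r(Y_{j+1}-Y_j)$ for $j<r$, and $\alpha_r=a_r$. Each $\alpha_j$ converges in $L^2$ to a constant $p_j$, which depends only on $\theta$ and $\nabla\phi(\theta)$. We write $q=p_r$. Then $q\le C$, as $\theta$ is good.

\medskip\noindent\emph{Step 2: Integration by parts.}
Consider the effect of adding a term $(z,u)$ to the Hamiltonian, where $z\in\R^N$. The gradient of $X_k$ at $z=0$ is $M_k$. Let $\chi_k$ be its Hessian. Differentiating \eqref{eq:recursion} twice gives $\chi_r=0$ and $\chi_k=\la\chi_{k+1}\ra_k+m_{k+1}\Cov_k(M_{k+1})$, where $\Cov_k$ is the covariance matrix under $\la\,\cdot\,\ra_k$. Since $1/r\le m_{k+1}\le1$, the law of total variance yields
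\begin{equation}\label{eq:hessian}
r^{-1}\Cov_k(u)\le\chi_k\le\Cov_k(u).
\end{equation}
For $j\le k$, shifting $g_j$ by $z/\theta_j$ has the same effect on $X_k$ as adding $(z,u)$. For $j>k$, $X_k$ and $M_k$ do not depend on $g_j$. By \eqref{eq:W}, we therefore have $\nabla_{g_j}\log W=\theta_j(u-\frac1r\sum_{k=j}^{r-1}M_k)$.

Let $\varphi$ be $1$ or one of the $a_k$, and put $\partial_j\varphi=(u,\nabla_{g_j}\varphi)_N/\theta_j$. Integrating by parts in $g_j$ at a fixed configuration gives
\[
\la Y_j\varphi\ra=\Big\la\Big(a_r-\frac1r\sum_{k=j}^{r-1}a_k\Big)\varphi\Big\ra+\la\partial_j\varphi\ra .
\]
This also holds for $j=r$ if we set $\partial_r=0$. Subtracting consecutive identities, we get
\begin{equation}\label{eq:ibp}
\la\alpha_j\varphi\ra=\la a_j\varphi\ra+r\la\partial_{j+1}\varphi-\partial_j\varphi\ra\qquad(1\le j\le r),
\end{equation}
where the case $j=r$, with $\partial_{r+1}=0$, is trivial. By Step 1, the left side is $p_j\la\varphi\ra+o(1)$.

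We use \eqref{eq:ibp} three times. Taking $\varphi=1$ gives
\begin{equation}\label{eq:means}
\la\|M_j\|_N^2\ra=\la a_j\ra\to p_j,\qquad\text{so that}\qquad0\le p_1\le\dots\le p_r=q .
\end{equation}
Now let $1\le k<r$ and $\varphi=a_k$. We have $\partial_ja_k=0$ for $j>k$, and $\partial_ka_k=N^{-2}(u,\chi_ku)$. The choices $j=k+1$ and $j=k$ give, respectively,
\begin{equation}\label{eq:two}
\Cov(a_k,a_{k+1})=o(1),\qquad\frac r{N^2}\la(u,\chi_ku)\ra=\Var(a_k)+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: Summing over the levels.}
By the first identity in \eqref{eq:two} and the Cauchy-Schwarz inequality,
\begin{align*}
\Var(a_k)\le\la(a_{k+1}-a_k)^2\ra+o(1)&\le\la\|u\|_N^2\,\|M_{k+1}-M_k\|_N^2\ra+o(1)\\
&=q(p_{k+1}-p_k)+o(1).
\end{align*}
The last step uses $\|u\|_N^2\to q$, the orthogonality of martingale increments, and \eqref{eq:means}.

Let $R_k=(u,u^k)_N$. Given $u$ and levels $0,\dots,k$, it has mean $a_k$ and variance $N^{-2}(u,\Cov_k(u)u)$. By \eqref{eq:hessian} and the second identity in \eqref{eq:two}, it follows that $\la(R_k-a_k)^2\ra\le\Var(a_k)+o(1)$. Hence
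\[
\la(R_k-p_k)^2\ra\le2\Var(a_k)+o(1)\le2q(p_{k+1}-p_k)+o(1).
\]
The right sides sum to at most $2q^2+o(1)$. Finally, $D_k(x)=\frac12\|u\|_N^2+\frac12\|u^k\|_N^2-R_k$, and both squared norms tend to $q$ in $L^2$. The proposition follows with $\br_k(x)=q-p_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:parisi}}\label{sec:proof}

\subsection{Proof of the Upper Bound}

Let $\be$ be a path of length $r$, and let $H_s=\sqrt s\,U_N+\ell_{(1-s)\be}-Q_A$. Then $F(H_1)=\E\log Z_N(A)$, and $F(H_0)=N\psi_A(\be)$ by Lemma \ref{lem:gaussian}. By Lemma \ref{lem:interpolation}, \eqref{eq:increments} and \eqref{eq:ell},
\[
\frac d{ds}F(H_s)=\frac N{2r}\sum_{k=0}^{r-1}\sum_x\big\la\gamma(D_k(x))-\be_k(x)D_k(x)\big\ra\le\frac N{2r}\sum_{k=0}^{r-1}\sum_x\gamma^*(\be_k(x)).
\]
Integrating in $s$ and optimizing over $\be$ gives $N^{-1}\E\log Z_N(A)\le\cF(A)$ for every $N$.

\subsection{Proof of the Lower Bound Part I: Truncation}

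We will add one coordinate $\bv\in\R^\Om$ to the system, and it is convenient to make its interactions bounded. For $T\ge1$, let $\bar{\bv}$ be the projection of $\bv$ onto $[-T,T]^\Om$, and put
\[
\psi_A^T(\be)=F\big(\ell_{\be}(\bar{\bv})-Q_A(\bv)\big).
\]
The cost of this truncation is small uniformly in $r$.

\begin{lem}\label{lem:truncation}
If $\be$ is a path of length $r$ with $\be_{r-1}\le\gamma'(0)$, then $\psi_A^T(\be)\ge\psi_A(\be)-C/T$.
\end{lem}

\begin{proof}
We work under the tilted law of $\ell_{\be}(\bv)-Q_A(\bv)$, and take $\by=\by_{r-1}$ as in the proof of Lemma \ref{lem:gaussian}. We have $\bar{\bv}(x)^2\le\bv(x)^2$ and $|\bar{\bv}-\bv|\le|\bv|^2/T$. By \eqref{eq:jensen},
\[
\psi_A^T(\be)-\psi_A(\be)\ge\la\ell_{\be}(\bar{\bv})-\ell_{\be}(\bv)\ra\ge\la\by\cdot(\bar{\bv}-\bv)\ra\ge-T^{-1}\la|\by|^2\ra^{1/2}\la|\bv|^4\ra^{1/2}.
\]
Here $\bv$ is centered Gaussian, and $\by=A_{r-1}\la\bv\ra_{r-1}$ with $\|A_{r-1}\|\le\|A\|+\gamma'(0)$. So it is enough to bound $\la|\bv|^2\ra$. Differentiating $\psi_{A+\eps I}(\be)$ at $\eps=0$ and using the resolvent identity, we find
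\begin{align*}
\la|\bv|^2\ra&=\tr A_{r-1}^{-1}+\sum_{k=1}^{r-1}\sum_x(\be_k(x)-\be_{k-1}(x))\,[A_k^{-1}A_{k-1}^{-1}]_{xx}\\
&\le n\|A^{-1}\|+n\gamma'(0)\|A^{-1}\|^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Lower Bound Part II: The Cavity Step}

Fix $T\ge1$, $r\ge2$ and a good $\theta$. Take $\br_k$ from Proposition \ref{prop:sync}, and define a path by $\be_0=0$ and $\be_k=\gamma'(\br_k)$ for $k\ge1$. For $(\bu,\bv)\in(\R^N\times\R)^\Om$ and $0\le s\le1$, let
\[
H_{N,s}(\bu,\bv)=\sqrt s\,U_{N+1}(\bu,\bar{\bv})+\sqrt{1-s}\,U_N(\bu)+\ell_{(1-s)\be}(\bar{\bv})-Q_A(\bu)-Q_A(\bv).
\]
The three random terms are independent of each other and of the perturbation. For $\theta'\in\Theta$, put $I_N(s,\theta')=F(H_{N,s}+P_{\theta'}(\bu))$. At the endpoints we have
\begin{equation}\label{eq:endpoints}
I_N(0,\theta')=F_N(\theta')+\psi_A^T(\be),\qquad I_N(1,\theta)\le F_{N+1}(\theta).
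\end{equation}
The equality is additivity. For the inequality, we first replace $U_{N+1}(\bu,\bar{\bv})$ by $U_{N+1}(\bu,\bv)$. This does not decrease $F$ by Lemma \ref{lem:interpolation}, since $\gamma$ is non-decreasing and the projection contracts each coordinate. We then add the missing term $P_\theta(\bv)$, whose Gaussian variables are new. By \eqref{eq:jensen}, this increases $F$ by at least $\la P_\theta(\bv)\ra=\sum_x\theta_r(x)\la\bv(x)^2\ra\ge0$.

Next we differentiate in $s$. Omitting $x$ from the notation, let
\[
w_k=\tfrac12\big(\bar{\bv}(x)-\bar{\bv}^k(x)\big)^2\le2T^2,\qquad D_k^+=\frac{ND_k+w_k}{N+1}.
\]
Lemma \ref{lem:interpolation} gives
\[
\partial_sI_N(s,\theta')=\frac1{2r}\sum_{k=0}^{r-1}\sum_x\la J_k\ra,\qquad J_k=(N+1)\gamma(D_k^+)-N\gamma(D_k)-\be_k(x)w_k .
\]
We bound $\gamma$ by its tangent lines at $D_k^+$ and at $D_k$. With \eqref{eq:conjugate}, this yields
\begin{equation}\label{eq:J}
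\gamma^*(\gamma'(D_k^+))+\big(\gamma'(D_k^+)-\be_k(x)\big)w_k\le J_k\le\gamma^*(\gamma'(D_k))+\big(\gamma'(D_k)-\be_k(x)\big)w_k .
\end{equation}
In particular $|J_k|\le CT^2$, so $I_N(s,\theta')-F_N(\theta')$ is bounded in $N$. For each fixed $s$, the sequence $H_{N,s}$ is therefore equivalent to the model, and Proposition \ref{prop:sync} applies to it.

Since $\gamma'$ and $\gamma^*\circ\gamma'$ are Lipschitz, the lower bound in \eqref{eq:J} gives
\[
J_k\ge\gamma^*(\be_k(x))-CT^2\,|D_k^+-\br_k(x)|\qquad\text{for }k\ge1 .
\]
For $k=0$ it gives $J_0\ge0\ge\gamma^*(0)-\kappa$. For $k\ge 1$, the difference $D_k^+-D_k=(w_k-D_k)/(N+1)$ tends to $0$ in $L^2$. So Proposition \ref{prop:sync} and the Cauchy-Schwarz inequality show that
\[
\limsup_{N\to\infty}\frac1r\sum_{k=1}^{r-1}\la|D_k^+-\br_k(x)|\ra\le\frac C{\sqrt r}.
\]
We now integrate in $s$ at $\theta'=\theta$. Fatou's lemma applies because the $J_k$ are bounded. With \eqref{eq:endpoints} and Lemma \ref{lem:truncation}, we obtain
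\begin{align*}
\phi(\theta)\ge\liminf_{N\to\infty}\big(F_{N+1}(\theta)-F_N(\theta)\big)&\ge\psi_A^T(\be)+\frac1{2r}\sum_{k=0}^{r-1}\sum_x\gamma^*(\be_k(x))-\frac{CT^2}{\sqrt r}\\
&\ge\cF(A)-\frac CT-\frac{CT^2}{\sqrt r}.
\end{align*}
Let $\theta\to0$ through good points. As $\phi$ is continuous, the same bound holds for $\phi(0)=\lim_NN^{-1}\E\log Z_N(A)$, which depends on neither $r$ nor $T$. Letting $r\to\infty$ and then $T\to\infty$ gives the lower bound. This completes the proof of Theorem \ref{thm:parisi}, and with it that of Theorem \ref{thm:main}. \qed

\begin{appendices}

\section{Concentration and Integrability for Gaussian Hamiltonians}\label{app:gaussian}

We use Gaussian concentration in the following form. Let $U$ be a continuous centered Gaussian field on a Euclidean space, with variance at most $\sigma^2$. Let $X$ be an a.s.\ finite measurable functional such that $|X(U+f)-X(U)|\le a\|f\|_\infty$ for all bounded continuous $f$. Then $X$ is integrable, and for a universal constant $c$,
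\begin{equation}\label{eq:concentration}
\E e^{m(X-\E X)}\le e^{cm^2a^2\sigma^2}\qquad\text{for all }m\in\R .
\end{equation}
This is the usual inequality for functionals which are Lipschitz along the Cameron-Martin space \cite[Section 4.5]{Bog}, since unit vectors of that space satisfy $\|f\|_\infty\le\sigma$. It applies to $X_0$ with $a=1$, because the recursion \eqref{eq:recursion} is monotone and commutes with adding constants.

The remaining statements are qualitative, with $N$ and $r$ fixed.

\begin{lem}\label{lem:integrability}
Let $H=H^0+U$ be regular. Then $F(H)$ is finite. Under the tilted law of $H$, each of the following variables $Y$ satisfies $\la e^{\eps|Y|}\ra<\infty$ for some $\eps>0$: any polynomial of degree at most two in $\bu$ and the $\bg_k$, and $U'(\bu)$, for any Gaussian field $U'$ of bounded mean and variance which is independent of $H^0$.
\end{lem}

\begin{proof}
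Under the tilted law of $H^0$, the configuration and the $\bg_k$ are jointly Gaussian by Lemma \ref{lem:gaussian}. The fields $U$ and $U'$ keep their laws and are independent of $\bu$. So the claims hold for $H^0$, and $U(\bu)$ has exponential moments of all orders. By \eqref{eq:sandwich} and Jensen's inequality, so do the variables $\widehat X_k=X_k(H)-X_k(H^0)$. Thus $F(H)$ is finite, and the density $\exp(U-\frac1r\sum_{k<r}\widehat X_k)$ of the tilted law of $H$ with respect to that of $H^0$ is square integrable. The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

For finitely many such variables $Y_i$, \eqref{eq:jensen} gives
\[
F\Big(H+\sum_ic_iY_i\Big)=F(H)+\sum_ic_i\la Y_i\ra+O(|c|^2)\qquad\text{as }c\to0,
\]
and \eqref{eq:sandwich} gives the same expansion for $X_k$, with $\la Y_i\ra_k$. This justifies our derivative formulas, and the continuity of our interpolations at $s=0$ and $s=1$.

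Each integration by parts is performed at a fixed configuration $\bu$, in one Gaussian variable at a time. This variable is either a coordinate of some $\bg_j$, or the value $U(\bu)$ of a field with covariance $\Gamma$. In the second case we hold fixed the independent field $U-U(\bu)\Gamma(\bu,\cdot)/\Gamma(\bu,\bu)$, there being nothing to prove if $\Gamma(\bu,\bu)=0$. Varying the variable adds to $H$ a multiple of a function of at most linear growth. By Lemma \ref{lem:integrability}, such a function a.s.\ has conditional exponential moments of all orders. By \eqref{eq:sandwich}, the recursion is then finite along the whole line, and may be differentiated under the integral signs. By \eqref{eq:hessian}, all resulting integrands are bounded by $W$ times a polynomial in $|\bu|$, $|\bg_j|$, $|U(\bu)|$ and the $\la|\bu|^2\ra_k$. They are integrable by Lemma \ref{lem:integrability}, so Fubini's theorem applies.

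\section{The Functions \texorpdfstring{$\bm K$ and $\Lambda$}{K and Lambda}}\label{app:K}

The following lemma defines $\bm K$ and $n\Lambda$ when $M=-t\Delta$, and $\cL$ when $M=A$.

\begin{lem}\label{lem:K}
Let $M\in\R^{\Om\times\Om}$ be symmetric and $\bd\in(0,\infty)^\Om$. On the set $\{\bb:M+\bb>0\}$, the function $\bb\mapsto\bb\cdot\bd-\log\det(M+\bb)$ has compact sublevel sets. Its minimizer is the unique solution of $\diag(M+\bb)^{-1}=\bd$ in this set. The minimum is a smooth function of $\bd$, whose gradient is the minimizer.
\end{lem}

\begin{proof}
By Hadamard's inequality, the function is at least $\sum_x(\bb(x)\bd(x)-\log(M_{xx}+\bb(x)))$, so its sublevel sets are bounded. It tends to $+\infty$ at the boundary of its domain, so they are compact. Its gradient is $\bd-\diag(M+\bb)^{-1}$. Its Hessian is the entrywise square of $(M+\bb)^{-1}$, which is positive definite by the Schur product theorem. As the domain is convex, the minimizer is the only critical point. It is smooth in $\bd$ by the implicit function theorem, and the chain rule gives the last claim.
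\end{proof}

\end{appendices}

\begin{thebibliography}{99}
\small

\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr. Extended variational principle for the Sherrington-Kirkpatrick spin-glass model. \emph{Phys. Rev. B} 68 (2003), 214403.

\bibitem{AC} A. Auffinger and W.-K. Chen. On concentration properties of disordered Hamiltonians. \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem{BK1} G. Ben Arous and P. Kivimae. The free energy of the elastic manifold. arXiv:2410.19094, 2024.

\bibitem{BK2} G. Ben Arous and P. Kivimae. The Larkin mass and replica symmetry breaking in the elastic manifold. arXiv:2410.22601, 2024.

\bibitem{BK3} G. Ben Arous and P. Kivimae. Wandering exponents and the free energy of the high-dimensional elastic polymer. arXiv:2605.05631, 2026.

\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{ChenSO} H.-B. Chen. Self-overlap correction simplifies the Parisi formula for vector spins. arXiv:2303.16284, 2023.

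\bibitem{ChenSph} H.-B. Chen. Free energy of spherical vector spin glasses. arXiv:2611.00710, 2026.

\bibitem{CI} H.-B. Chen and V. Issa. Parisi formula and large deviations for mean-field spin glasses with Mattis interactions. arXiv:2603.12033, 2026.

\bibitem{CIM} H.-B. Chen, V. Issa and J.-C. Mourrat. The convex structure of the Crisanti-Sommers formula for multi-species spin glasses. arXiv:2612.07384, 2026.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with nonconvex interactions. \emph{Probab. Math. Phys.} 6 (2025).

\bibitem{CMSph} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710, 2026.

\bibitem{WKChen} W.-K. Chen. The Aizenman-Sims-Starr scheme and Parisi formula for mixed $p$-spin spherical models. \emph{Electron. J. Probab.} 18 (2013).

\bibitem{EK} F. Engler and J. Ko. Synchronization of enriched spin glasses. arXiv:2611.03587, 2026.

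\bibitem{Fisher} D. S. Fisher. Interface fluctuations in disordered systems: $5-\epsilon$ expansion and failure of dimensional reduction. \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem{GG} S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} 31 (1998).

\bibitem{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233 (2003), 1--12.

\bibitem{GT} F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} 230 (2002), 71--79.

\bibitem{Klim} A. Klimovsky. High-dimensional Gaussian fields with isotropic increments seen through spin glasses. \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{MP} M. M\'ezard and G. Parisi. Replica field theory for random manifolds. \emph{J. Physique I} 1 (1991).

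\bibitem{Mou} J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. \emph{Probab. Math. Phys.} 2 (2021).

\bibitem{MouPan} J.-C. Mourrat and D. Panchenko. Extending the Parisi formula along a Hamilton-Jacobi equation. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{OAI} OpenAI. The M\'ezard-Parisi formula for diluted spin glasses. Preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{PanGG} D. Panchenko. The Ghirlanda-Guerra identities for mixed $p$-spin model. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).

\bibitem{PanU} D. Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math.} 177 (2013).

\bibitem{PanMS} D. Panchenko. The free energy in a multi-species Sherrington-Kirkpatrick model. \emph{Ann. Probab.} 43 (2015).

\bibitem{Tal} M. Talagrand. The Parisi formula. \emph{Ann. of Math.} 163 (2006), 221--263.

\bibitem{TalSph} M. Talagrand. Free energy of the spherical mean field model. \emph{Probab. Theory Related Fields} 134 (2006).

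\end{thebibliography}

\end{document}
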